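# A proof of the conjectures of Bouc and Thévenaz on B-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let β(G) be the largest quotient B-group of a finite group G. Bouc conjectured in 2012 that G is nilpotent if and only if β(G) is nilpotent, and Thévenaz proposed the analogous conjecture for solvability. We prove both, without the classification of finite simple groups. The main step shows that normal p-subgroups of G/N lift to normal p-subgroups of G whenever the deflation number $m_{G,N}$ is nonzero. Using in addition the solvability of outer automorphism groups of simple groups, we compute $m_{G,N}$ for every non-abelian minimal normal subgroup N. It follows that G and β(G) have the same non-abelian simple sections.

## 1. Introduction

All groups are finite, except for the free groups in Section 5. We write μ for the Möbius function of a subgroup lattice. For $N\trianglelefteq G$, put

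$$m_{G,N}=\frac1{|G|}\sum_{X\le G,\ XN=G}|X|\,\mu(X,G).$$

Deflation sends the top primitive idempotent of the rational Burnside algebra of G to $m_{G,N}$ times that of G/N. The group G is a *B-group* if $m_{G,N}=0$ for all $1\ne N\trianglelefteq G$. These groups index the composition factors of the Burnside biset functor in characteristic zero [2, 3].

If N is maximal subject to $m_{G,N}\neq0$, one sets $\beta(G)=G/N$. This is well defined up to isomorphism. We use the following standard facts [3, 5.3.1, 5.4.11, 5.6.1, 5.6.4].

- **(F1)** If $N\le M$ are normal in G, then $m_{G,M}=m_{G,N}\,m_{G/N,M/N}$. Hence G is a B-group if and only if $m_{G,N}=0$ for every minimal normal subgroup N.
- **(F2)** β(G) is a B-group, and every quotient of G that is a B-group is a quotient of β(G). Moreover, $m_{G,N}\ne0$ if and only if $\beta(G)\cong\beta(G/N)$.
- **(F3)** $m_{G,G}\neq0$ if and only if G is cyclic.
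- **(F4)** If N is an abelian minimal normal subgroup with exactly k complements in G, then $m_{G,N}=1-k/|N|$.

The following two conjectures appear in [4].

**Conjecture (Bouc).** G is nilpotent if and only if β(G) is nilpotent.

**Conjecture (Thévenaz).** G is solvable if and only if β(G) is solvable.

### Previous results

Call G *cyclic modulo p* if $G/O_p(G)$ is cyclic.

- Baumann [1] proved that G is cyclic modulo p if and only if β(G) is. Bouc [5] deduced that β(G) is a p-group if and only if G is p-elementary.
- Bouc [4] proved his conjecture under the assumption that G is solvable.
- Xu and Zhang [15, Theorem 4.1] proved that β(G) is non-solvable if some non-abelian simple group S occurs exactly once as a composition factor of G and Out(S) is cyclic modulo a prime. This leaves out various simple groups of Lie type, and all groups in which each non-abelian composition factor is repeated.
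- Liu, Xu and Zhang [12] expressed $m_{G,N}$ through Euler characteristics when $|G:N|$ is prime.

To our knowledge, both conjectures have remained open in general.

### New results

A *formation* is a class of groups closed under quotients and subdirect products. It is *saturated* if it contains G whenever it contains $G/\Phi(G)$.

**Theorem A.** *The conjectures of Bouc and Thévenaz are true. More generally, for a nonempty formation $\mathfrak F$ of solvable groups, the following are equivalent:*

1. *for every finite group G, we have $G\in\mathfrak F$ if and only if $\beta(G)\in\mathfrak F$;*
2. *$\mathfrak F$ is saturated and contains all groups of prime order.*

Thus β also detects supersolvability, and solvability with Fitting length at most k, for each $k\geq1$.

Write Fit(G) for the Fitting subgroup and Rad(G) for the solvable radical.

**Theorem B.** *If $m_{G,N}\ne0$, then $O_p(G/N)=O_p(G)N/N$ for every prime p, and*

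$$\operatorname{Fit}(G/N)=\operatorname{Fit}(G)N/N,\qquad \operatorname{Rad}(G/N)=\operatorname{Rad}(G)N/N.$$

Our third theorem is the non-abelian counterpart of (F4). Let N be a non-abelian minimal normal subgroup of G, and let S be one of its simple direct factors. Put

$$Q=G/N,\qquad Q_1=N_G(S)/N.$$

Conjugation induces a homomorphism $\rho:Q_1\to\operatorname{Out}(S)$. For a homomorphism ψ into Aut(S), let $\bar\psi$ be the induced homomorphism into Out(S). For $Q_1\le R\le Q$, put

$$h(R)=\#\{\psi\in\operatorname{Hom}(R,\operatorname{Aut}(S)) : \psi(R)\ge\operatorname{Inn}(S),\ \bar\psi|_{Q_1}=\rho\}.$$

**Theorem C.** *With this notation,*

$$m_{G,N}=-\frac1{|S|}\sum_{Q_1\le R\le Q}\mu(Q_1,R)\,h(R).$$

*In particular, $m_{G,N}$ is an integer, and it is zero unless S is isomorphic to a section of G/N.*

**Corollary D.**

1. *G is a B-group if and only if every abelian minimal normal subgroup N has exactly |N| complements and the sum in Theorem C vanishes for every non-abelian minimal normal subgroup.*
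2. *Every almost simple group is a B-group.*
3. *G and β(G) have the same non-abelian simple sections, up to isomorphism. In particular, for any set of primes π, G is π-separable if and only if β(G) is.*

Theorems A and B do not use the classification of finite simple groups. Theorem C and Corollary D use one consequence of it, the Schreier conjecture: Out(S) is solvable for every finite simple group S.

### Method

Part of our argument resembles the idempotent method of Coşkun and Muslumov [8, §§4–5], which builds on work of Boltje and Coşkun [6]. They attach an idempotent $e_A$, normalized by $1/|H\times T:A|$, to each subgroup $A\le H\times T$ that maps onto H. In their essential algebra the surviving subgroups form an upward closed family, and $e_Ae_B$ is $e_{A\cap B}$ or zero. Möbius inversion then gives idempotents $f_A$ that are annihilated by $e_B$ for all $B<A$.

We work with the subgroups $A\le G$ that map onto an arbitrary quotient $G/N$. The factors $1/|G:A|$ define a linear form whose value on the top Möbius idempotent is $m_{G,N}$. We expand this form over normalizers of chains of p-subgroups. Every term that factors through a proper subgroup then vanishes.

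The expansion uses the normal chains of Knörr and Robinson [11]. It adapts the Sylow matching from the Morse-theoretic proofs of Symonds' theorem (Webb's conjecture) by Bux [7] and Steinberg [14]. The point of the adaptation is that, on suitable chains, the matching preserves the image of the normalizer in G/N.

## 2. The algebra of covering subgroups

Fix $N\trianglelefteq G$. Call $A\le G$ *covering* if $AN=G$, and let $\mathcal C$ be the set of covering subgroups. It is upward closed.

Take the ℚ-algebra with basis $e_A$ $(A\le G)$ and product $e_Ae_B=e_{A\cap B}$. The elements $e_A$ with $A\notin\mathcal C$ span an ideal. Let $\mathcal E$ be the quotient by this ideal. Thus $\mathcal E$ has basis $\{e_A:A\in\mathcal C\}$, and $e_A=0$ in $\mathcal E$ for $A\notin\mathcal C$.

Define a linear form τ on $\mathcal E$, and for each $P\le G$ an element $f^P\in\mathcal E$, by

$$\tau(e_A)=\frac1{|G:A|}\quad(A\in\mathcal C),\qquad f^P=\sum_{P\le A\le G}\mu(A,G)\,e_A .$$

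The definitions give

$$\tau(f^1)=m_{G,N},\qquad \tau(f^P)=m_{G/P,\,PN/P}\quad\text{if }P\trianglelefteq G.\tag{1}$$

We need the following lemma, which resembles the orthogonality relation in [8]. It is a form of Weisner's theorem in the Möbius algebra of Solomon [13].

**Lemma 1.** *If $P\le H<G$, then $e_Hf^P=0$.*

*Proof.* For $Y\in\mathcal C$, let $\chi_Y(e_A)$ be 1 if $Y\le A$ and 0 otherwise. Since $\mathcal C$ is upward closed, this defines an algebra homomorphism $\chi_Y:\mathcal E\to\mathbb Q$. The matrix $(\chi_Y(e_A))_{Y,A\in\mathcal C}$ is unitriangular for a suitable ordering. So an element killed by every $\chi_Y$ is zero.

Now

$$\chi_Y(f^P)=\sum_{\langle Y,P\rangle\le A\le G}\mu(A,G),$$

which vanishes unless $\langle Y,P\rangle=G$. If $\langle Y,P\rangle=G$, then $Y\not\le H$, so $\chi_Y(e_H)=0$. Hence $\chi_Y(e_Hf^P)=0$ for all Y. ∎

## 3. A local formula for $m_{G,N}$

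Fix a prime p and a normal subgroup $M\ge N$ of G such that M/N is a p-group. An *admissible chain* is a chain

$$\sigma=(P_0<P_1<\dots<P_r),\qquad r\ge0,$$

of p-subgroups of G such that $P_iN=M$ and $P_i\trianglelefteq P_r$ for all i. The trivial group counts as a p-group. Write $|\sigma|=r$ and $P_\sigma=P_r$.

The group G acts on admissible chains by conjugation. For $X\le G$, let $X_\sigma=\bigcap_iN_X(P_i)$ be the stabilizer of σ in X. Note that $P_\sigma\le G_\sigma$.

**Lemma 2.** *For every $X\le G$,*

$$\tau(e_X)=\sum_{\sigma:\ P_\sigma\le X}(-1)^{|\sigma|}\,\tau(e_{G_\sigma}e_X),$$

*where σ runs over admissible chains.*

*Proof.* If $X\notin\mathcal C$, both sides are zero. Assume $XN=G$.

Let Σ be the set of admissible chains with $P_\sigma\le X$. Call $\sigma\in\Sigma$ *good* if $X_\sigma N=G$. This property is invariant under X-conjugation. Since $e_{G_\sigma}e_X=e_{X_\sigma}$, only good chains contribute to the sum. The X-orbit of a good chain σ contributes

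$$(-1)^{|\sigma|}\frac{|X:X_\sigma|}{|G:X_\sigma|}=(-1)^{|\sigma|}\tau(e_X).$$

It therefore suffices to prove that

$$\sum_{[\sigma]}(-1)^{|\sigma|}=1,\tag{2}$$

where the sum runs over X-orbits of good chains.

For $\sigma\in\Sigma$, put $Y_\sigma=X_\sigma\cap M$. Then $Y_\sigma\trianglelefteq X_\sigma$, and $P_\sigma$ is a normal p-subgroup of $Y_\sigma$. Call σ *closed* if $P_\sigma$ is a Sylow p-subgroup of $Y_\sigma$, and *open* otherwise. Recall that a p-subgroup which is Sylow in its normalizer is Sylow in the whole group.

*The matching.* Let $\sigma=(P_0<\dots<P_r)$ be open, and choose $R\in\operatorname{Syl}_p(Y_\sigma)$. Then $P_r<R\le X\cap M$, and R normalizes each $P_i$. Hence

$$\sigma^+=(P_0<\dots<P_r<R)$$

lies in Σ. It is closed, because $R\le Y_{\sigma^+}\le Y_\sigma$. By Sylow's theorem, the X-orbit of $\sigma^+$ depends only on the X-orbit of σ.

Conversely, let $\eta\in\Sigma$ be closed with $|\eta|\ge1$, and let σ be obtained by deleting its top term. Then $\sigma\in\Sigma$, $P_\eta\le Y_\sigma$, and $N_{Y_\sigma}(P_\eta)=Y_\eta$. As $P_\eta$ is Sylow in $Y_\eta$, it is Sylow in $Y_\sigma$. So σ is open, and η is one of the choices for $\sigma^+$.

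Thus $\sigma\mapsto\sigma^+$ induces a bijection from orbits of open chains to orbits of closed chains of positive length. It raises the length by one.

*The matching preserves goodness.* With σ and R as above, the Frattini argument gives $X_\sigma=Y_\sigma X_{\sigma^+}$. Also

$$Y_\sigma\le M=RN\le X_{\sigma^+}N.$$

Therefore $X_\sigma N=X_{\sigma^+}N$, and σ is good if and only if $\sigma^+$ is. The matched orbits cancel in (2).

*The unmatched chains.* These are the closed chains $(P)$ of length zero. For such a chain, P is Sylow in $N_{X\cap M}(P)$, and hence in $X\cap M$.

Conversely, $(X\cap M)N=M$ by Dedekind's law, and M/N is a p-group. So every Sylow p-subgroup P of $X\cap M$ satisfies $PN=M$ and gives a closed chain. The unmatched chains therefore form exactly one X-orbit.

This orbit is good. Indeed, $X=(X\cap M)N_X(P)$ by the Frattini argument, and $M=PN\le N_X(P)N$. So $N_X(P)N=XN=G$. This proves (2). ∎

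**Proposition 3.** *We have*

$$m_{G,N}=\sum_{P_0<\dots<P_r}(-1)^r\,m_{G/P_r,\,M/P_r},$$

*where the sum runs over all nonempty chains of p-subgroups $P_i\trianglelefteq G$ with $P_iN=M$.*

*In particular, if $m_{G,N}\neq0$, then G has a normal p-subgroup P with $PN=M$ and $m_{G/P,M/P}\ne0$.*

*Proof.* Multiply the identity of Lemma 2 by $\mu(X,G)$ and sum over $X\le G$. This gives

$$m_{G,N}=\sum_\sigma(-1)^{|\sigma|}\,\tau\big(e_{G_\sigma}f^{P_\sigma}\big),$$

where σ runs over all admissible chains. Since $P_\sigma\le G_\sigma$, Lemma 1 kills every term with $G_\sigma\ne G$. The remaining chains are exactly those in the statement, and (1) evaluates their terms. ∎

For example, let $G=M=C_p^3$ and $|N|=p$. The possible terms of a chain are G and the $p^2$ complements of N. The formula gives $p^2(1-1/p)+1-p^2=1-p$, in agreement with (F4).

## 4. Proofs of Theorems A and B

**Proposition 4.** *Let $N\le M$ be normal subgroups of G, with M/N solvable and $m_{G,N}\ne0$. Then G has a solvable normal subgroup K such that $KN=M$ and $m_{G/K,M/K}\neq0$.*

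*Proof.* Use induction on $|M:N|$. If $M=N$, take $K=1$.

Otherwise, let $M_1/N$ be a minimal normal subgroup of G/N contained in M/N. It is a p-group for some prime p. By Proposition 3, there is a normal p-subgroup P of G with $PN=M_1$ and $m_{G/P,M_1/P}\ne0$.

Apply the induction hypothesis to the subgroups $M_1/P\le M/P$ of G/P. We obtain a solvable normal subgroup K/P with $KM_1=M$ and $m_{G/K,M/K}\neq0$. Then K is solvable and $KN=KPN=M$. ∎

**Proof of Theorem B.** In each of the three equalities, the right side is clearly contained in the left side. Proposition 3 with $M/N=O_p(G/N)$ gives the reverse inclusion for $O_p$. Taking the product over all p gives it for Fit. Proposition 4 with $M/N=\operatorname{Rad}(G/N)$ gives it for Rad. ∎

**Corollary 5.** *If $m_{G,N}\neq0$ and G/N is solvable, then G is solvable.*

*Proof.* Apply Proposition 4 with $M=G$. There is a solvable normal subgroup K with $m_{G/K,G/K}\ne0$. By (F3), G/K is cyclic. ∎

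**Proof of Theorem A.** By definition, $\beta(G)=G/N$ for some N with $m_{G,N}\neq0$. So Corollary 5 proves Thévenaz's conjecture.

(2) ⇒ (1). If $G\in\mathfrak F$, then its quotient β(G) lies in $\mathfrak F$. For the converse we use the reduction from [4, Theorem 3.1]. Let G have minimal order subject to $\beta(G)\in\mathfrak F$ and $G\notin\mathfrak F$. By Corollary 5, G is solvable.

For $1\neq K\trianglelefteq G$, the group β(G/K) is a quotient of β(G) by (F2). Hence $G/K\in\mathfrak F$ by minimality. Since $\mathfrak F$ is a formation, G has a unique minimal normal subgroup N. Since $\mathfrak F$ is saturated, $\Phi(G)=1$. In a group with trivial Frattini subgroup, the Fitting subgroup is the product of the abelian minimal normal subgroups. Thus $\operatorname{Fit}(G)=N$.

As $G\not\cong\beta(G)$, the group G is not a B-group. So $m_{G,N}\ne0$ by (F1). Theorem B now gives $\operatorname{Fit}(G/N)=1$. Since G/N is solvable, $G=N$. Thus G has prime order and lies in $\mathfrak F$, a contradiction.

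(1) ⇒ (2). The only subgroup X with $X\Phi(G)=G$ is G, so $m_{G,\Phi(G)}=1$. By (F2), $\beta(G)\cong\beta(G/\Phi(G))$, and hence $\mathfrak F$ is saturated. Also $\beta(C_p)=1\in\mathfrak F$ by (F3), so $C_p\in\mathfrak F$.

The nilpotent groups form a formation satisfying (2). This proves Bouc's conjecture. ∎

Bouc [4, §4] showed that the two conjectures are equivalent to statements about the Burnside functor B. The nilpotent case of the next corollary is his Conjecture B. We include a direct deduction.

**Corollary 6.** *Let $\mathfrak F$ be a subgroup-closed formation of solvable groups satisfying the conditions of Theorem A, such as the class of nilpotent, supersolvable or solvable groups. Then the kernels of the restriction maps*

$$B(G)\to\prod_{H\le G,\ H\in\mathfrak F}B(H)$$

*form a biset subfunctor of B.*

*Proof.* The kernel consists of the virtual G-sets U with $|U^X|=0$ for all subgroups $X\in\mathfrak F$. This condition is clearly stable under restriction, induction, inflation and isomorphism.

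For deflation, let U lie in the kernel. We must show that $|(N\backslash U)^{H}|=0$ whenever $N\le H\le G$ and $H/N\in\mathfrak F$. After restricting to H, we may assume $H=G$.

For $A\le G$, Möbius inversion shows that $\sum_{X\in\mathcal C,\,X\le A}|X|\,m_{X,X\cap N}$ equals $|A|$ if $A\in\mathcal C$, and 0 otherwise. Sum this identity as A runs over the stabilizers of the points of a G-set. By linearity we obtain, for every virtual G-set U,

$$\sum_{X\in\mathcal C}|X|\,m_{X,X\cap N}\,|U^X|=|G|\cdot|(N\backslash U)^G|.$$

If $X\in\mathcal C$ and $m_{X,X\cap N}\neq0$, then $\beta(X)\cong\beta(G/N)\in\mathfrak F$. So $X\in\mathfrak F$ by Theorem A. For U in the kernel, every term on the left therefore vanishes. ∎

## 5. Non-abelian minimal normal subgroups

If S is a non-abelian simple group and $\operatorname{Inn}(S)\le L\le\operatorname{Aut}(S)$, then $L/\operatorname{Inn}(S)$ is solvable by the Schreier conjecture. Since L is not solvable, Corollary 5 gives

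$$m_{L,\operatorname{Inn}(S)}=0.\tag{3}$$

We reduce Theorem C to (3) by counting homomorphisms from free groups. For any $N\trianglelefteq G$, put

$$P_{G,N}(s)=\sum_{XN=G}\mu(X,G)\,|G:X|^{-s},$$

so that $P_{G,N}(1)=m_{G,N}$. Let F be free of rank d, and let $\varepsilon:F\to G/N$ be surjective. For each covering subgroup X, exactly $|X\cap N|^d$ lifts of ε to G have image in X. Möbius inversion gives the following count, which goes back to Gaschütz [9]:

$$\#\{\text{surjective lifts }F\to G\text{ of }\varepsilon\}=|N|^dP_{G,N}(d).\tag{4}$$

For $N\cong S^n$, the idea of comparing $P_{G,N}(s)$ with the series of an almost simple group at $1+n(s-1)$ is due to Jiménez-Seral [10]. We need an exact identity, which is (5) below.

**Proof of Theorem C.** Let $n=|Q:Q_1|$, so that $N\cong S^n$. Put $I=\operatorname{Inn}(S)$, and let $c:N_G(S)\to\operatorname{Aut}(S)$ be given by conjugation. Then $c(N)=I$. The kernel C of $c|_N$ is the product of the simple factors of N other than S.

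Choose $d\geq1$ such that Q is d-generated, a free group F of rank d, and a surjection $\varepsilon:F\to Q$ with kernel K. For $Q_1\le R\le Q$, the group $F_R=\varepsilon^{-1}(R)$ is free of rank

$$r_R(d)=1+|Q:R|(d-1).$$

Write $F_1=F_{Q_1}$, and define

$$\Lambda_R=\{\alpha\in\operatorname{Hom}(F_R,\operatorname{Aut}(S)):\ \bar\alpha|_{F_1}=\rho\circ\varepsilon|_{F_1}\}.$$

Each $\alpha\in\Lambda_R$ satisfies $\alpha(K)\le I$. Call α *full* if $\alpha(K)=I$, and let $a_R$ be the number of full elements of $\Lambda_R$.

*Step 1: computing $a_R$.* Let $\Theta_R$ be the set of homomorphisms $R\to\operatorname{Out}(S)$ extending ρ. For $\theta\in\Theta_R$, let $L_\theta$ be the preimage of θ(R) in Aut(S).

Each $\alpha\in\Lambda_R$ is a lift of the surjection $\theta\circ\varepsilon:F_R\to L_\theta/I$ for a unique $\theta\in\Theta_R$, and all such lifts lie in $\Lambda_R$. The image of α contains I exactly when it equals $L_\theta$. In that case α(K) is normal in I, so it is I or 1. The maps with $\alpha(F_R)\ge I$ and $\alpha(K)=1$ are those of the form $\psi\circ\varepsilon$, with ψ counted by h(R). By (4),

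$$a_R=\sum_{\theta\in\Theta_R}|S|^{r_R(d)}P_{L_\theta,I}\big(r_R(d)\big)-h(R).$$

*Step 2: extending full maps.* Let $\alpha\in\Lambda_{Q_1}$ be full, and put $J_\alpha=K\cap\ker\alpha$. This subgroup is normal in $F_1$. Hence $N_F(J_\alpha)=F_{R(\alpha)}$ for a unique subgroup $R(\alpha)\ge Q_1$ of Q.

We claim that α extends to $F_R$ if and only if $R\le R(\alpha)$, and that the extension is then unique. If $\tilde\alpha$ is an extension, then $J_\alpha=K\cap\ker\tilde\alpha$ is normal in $F_R$, and

$$\tilde\alpha(x)\,\alpha(k)\,\tilde\alpha(x)^{-1}=\alpha(xkx^{-1})\qquad(x\in F_R,\ k\in K).$$

This equation determines $\tilde\alpha(x)$, because I has trivial centralizer in Aut(S).

Conversely, if $F_R$ normalizes $J_\alpha$, it acts by conjugation on $K/J_\alpha$, which α identifies with I. The resulting homomorphism $F_R\to\operatorname{Aut}(I)=\operatorname{Aut}(S)$ satisfies the displayed equation, and so extends α. This proves the claim.

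Thus $a_R$ is the number of full $\alpha\in\Lambda_{Q_1}$ with $R(\alpha)\ge R$. By Möbius inversion,

$$\#\{\alpha\in\Lambda_{Q_1}:\ \alpha\text{ is full and }R(\alpha)=Q_1\}=\sum_{Q_1\le R\le Q}\mu(Q_1,R)\,a_R.$$

*Step 3: comparing with lifts to G.* Let Λ be the set of all lifts $\lambda:F\to G$ of ε. Consider the map

$$\Lambda\to\Lambda_{Q_1},\qquad\lambda\mapsto\alpha_\lambda=c\circ\lambda|_{F_1}.$$

We claim that every fibre has exactly $|S|^{n-1}$ elements. Since $|\Lambda|=|S|^{nd}$ and $|\Lambda_{Q_1}|=|S|^{1+n(d-1)}$, it suffices to show that every fibre has at most $|S|^{n-1}$ elements.

Fix $\lambda\in\Lambda$ and put $\alpha=\alpha_\lambda$. For λ′ in the same fibre, define

$$z(x)=\lambda'(x)\lambda(x)^{-1}\in N,\qquad u(x)=c(z(x))\in I.$$

For all $x,y\in F$,

$$z(xy)=\lambda'(x)\,z(y)\,\lambda(x)^{-1}=z(x)\cdot\lambda(x)z(y)\lambda(x)^{-1}.$$

The first equality gives $u(xy)=\alpha(x)u(y)\alpha(x)^{-1}$ for $x\in F_1$. Also $u(1)=1$. So u is determined by its values on representatives of the $n-1$ right cosets of $F_1$ other than $F_1$. There are thus at most $|S|^{n-1}$ possibilities for u.

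The second equality gives

$$c\big(\lambda(x)z(y)\lambda(x)^{-1}\big)=u(x)^{-1}u(xy)\qquad(x,y\in F).$$

Since $\lambda(F)N=G$, the group λ(F) permutes the simple factors of N transitively. As x varies, these values therefore determine every coordinate of z(y). So u determines λ′, which proves the claim.

*Step 4: surjectivity.* We claim that λ is surjective if and only if $\alpha=\alpha_\lambda$ is full and $R(\alpha)=Q_1$. Note that $K=\lambda^{-1}(N)$ and $K\cap\ker\alpha=\lambda^{-1}(C)$.

If λ is surjective, then $\alpha(K)=c(N)=I$ and

$$N_F(J_\alpha)=\lambda^{-1}(N_G(C))=\lambda^{-1}(N_G(S))=F_1.$$

Conversely, suppose α is full and $R(\alpha)=Q_1$. Then $J_\alpha$ has n distinct conjugates in F. Each contains ker λ and is normal in K with quotient isomorphic to S. As S is non-abelian simple, the quotient of K by their intersection is isomorphic to $S^n$. Hence $|\lambda(K)|\ge|N|$. So $\lambda(K)=N$, and λ is surjective.

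*Step 5: evaluating at d = 1.* Combining (4) with Steps 1–4 gives

$$|S|^{nd}P_{G,N}(d)=|S|^{n-1}\sum_{Q_1\le R\le Q}\mu(Q_1,R)\Big(\sum_{\theta\in\Theta_R}|S|^{r_R(d)}P_{L_\theta,I}\big(r_R(d)\big)-h(R)\Big)\tag{5}$$

for all sufficiently large integers d.

Both sides are finite linear combinations of functions $d\mapsto b^d$ with $b>0$, with coefficients independent of d. By the Vandermonde determinant, two such functions that agree at all large integers are identical. So (5) also holds at $d=1$, where every $r_R(d)$ equals 1. Dividing by $|S|^n$, we obtain

$$m_{G,N}=\sum_{Q_1\le R\le Q}\mu(Q_1,R)\Big(\sum_{\theta\in\Theta_R}m_{L_\theta,I}-\frac{h(R)}{|S|}\Big).$$

By (3), every $m_{L_\theta,I}$ is zero. This proves the formula.

Finally, I acts by conjugation on the homomorphisms counted by h(R). The action is free, because their images contain I and $Z(I)=1$. So $|S|$ divides h(R). If some h(R) is nonzero, then S is isomorphic to a section of Q. ∎

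**Proof of Corollary D.** Part 1 follows from (F1), (F4) and Theorem C. Part 2 follows from (F1) and (3), since the socle of an almost simple group is its only minimal normal subgroup.

For part 3, use induction on |G|. There is nothing to prove if G is a B-group. Otherwise, choose a minimal normal subgroup N with $m_{G,N}\ne0$, so that $\beta(G)\cong\beta(G/N)$. It suffices to show that every non-abelian simple section T of G is a section of G/N.

Such a T is a section of G/N or of N. In the second case, $N\cong S^n$ is non-abelian and T is a section of S. By Theorem C, S is a section of G/N, and hence so is T.

The last assertion follows because a group is π-separable exactly when each of its non-abelian simple sections is a π-group or a π′-group. ∎

**Examples.** Let $G=A_5\wr A_5$, for the natural action of degree 5, and let N be the base group. Then $Q_1=A_4$ is maximal in $Q=A_5$, and ρ is trivial. We have $h(A_4)=0$ and $h(A_5)=120$, so $m_{G,N}=2$ and $\beta(G)\cong A_5$. Thus Corollary D(2) does not extend to all groups whose socle is a non-abelian minimal normal subgroup.

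Now let $G=A_5\wr A_6$, where $A_6$ acts on the cosets of a two-point stabilizer $Q_1\cong A_4$, and let N again be the base group. The subgroups $R\ge Q_1$ with $h(R)\ne0$ are those isomorphic to $A_5$. Such subgroups exist, and each contributes 2 to $m_{G,N}$. Hence $\beta(G)\cong A_6$. So "sections" cannot be replaced by "composition factors" in Corollary D(3).

## References

1. M. Baumann, *The composition factors of the functor of permutation modules*, J. Algebra 344 (2011).
2. S. Bouc, *Foncteurs d'ensembles munis d'une double action*, J. Algebra 183 (1996), 664–736.
3. S. Bouc, *Biset Functors for Finite Groups*, Lecture Notes in Math. 1990, Springer, 2010.
4. S. Bouc, *A conjecture on B-groups*, Math. Z. 274 (2013); arXiv:1202.6234.
5. S. Bouc, *Some simple biset functors*, arXiv:2105.07234.
6. R. Boltje and O. Coşkun, *Fibered biset functors*, Adv. Math. 339 (2018).
7. K.-U. Bux, *Orbit spaces of subgroup complexes, Morse theory, and a new proof of a conjecture of Webb*, Topology Proc. 24 (1999).
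8. O. Coşkun and R. Muslumov, *Essential algebra of the shifted Burnside biset functor with abelian shift*, arXiv:2609.08616.
9. W. Gaschütz, *Die Eulersche Funktion endlicher auflösbarer Gruppen*, Illinois J. Math. 3 (1959).
10. P. Jiménez-Seral, *Coefficients of the probabilistic function of a monolithic group*, Glasgow Math. J. 50 (2008).
11. R. Knörr and G. R. Robinson, *Some remarks on a conjecture of Alperin*, J. London Math. Soc. (2) 39 (1989).
12. H. Liu, X. Xu and J. Zhang, *A relation between $m_{G,N}$ and the Euler characteristic of the nerve space of some class poset of G*, arXiv:1701.08018.
13. L. Solomon, *The Burnside algebra of a finite group*, J. Combin. Theory 2 (1967).
14. B. Steinberg, *Contractibility of the orbit space of the p-subgroup complex via Brown–Forman discrete Morse theory*, arXiv:2303.07882.
15. X. Xu and J. Zhang, *Bouc's conjecture on B-groups*, arXiv:1701.05985.
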